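\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{result}{Result}

\begin{document}

\title{Selection of traveling waves and the continuum limit\\
of the Burridge-Knopoff model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Slip fronts in the Burridge-Knopoff chain with Coulomb friction are
analyzed on the lattice. The relation between the prestress and the speed
of a supersonic front is found exactly for any spacing and damping, and
self-healing pulses are constructed for small spacing. It is proved that,
in spite of inertia, the force at the tip of a fast front depends
monotonically on all earlier slip times. As a consequence, such a front
forgets its history exponentially fast and acquires the speed of the
traveling wave, without having to start close to it. For a chain loaded
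from rest it is proved that the times of first slip converge to the
solution of an eikonal equation, with an error $O(\eps\ln\eps^{-1})$ in the
spacing $\eps$. This result covers nucleation and collisions of fronts. It
does not require slow loading, and the stress may vary on the scale of the
width of the wave.
\end{abstract}

\maketitle

\section{Introduction}

A loaded frictional interface does not begin to slide everywhere at once.
Slip starts where the stress is closest to the static threshold. Each
slipping element then loads its neighbor, and a front runs along the
interface, fed by the stored elastic energy. In this respect the interface
is an excitable medium \cite{cartwright}, and it raises the usual questions
about such media: what is the speed of a steady front, why do other fronts
acquire this speed, and is the large-scale dynamics reducible to a law of
front motion? For scalar reaction-diffusion equations these questions are
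answered with the help of the maximum principle. An elastic medium has
inertia, and its equations have no such principle.

The simplest setting is the spring-block chain of Burridge and Knopoff
\cite{bk}. For Coulomb friction, Muratov \cite{muratov} found the profiles
of supersonic shock waves in the continuum limit. He showed that their
speed $c$ is fixed by the prestress $\sigma$ through a discrete problem at
the tip, which he treated numerically and by an expansion in $1/c$. Assuming
that the speed adjusts adiabatically to a slowly varying stress, he then
proposed a free boundary problem for the shocks. Amundsen {\em et al.}
\cite{amundsen} carried the expansion to order $c^{-10}$, recognized the
series of $\sigma=\sqrt{1-c^{-2}}$, and confirmed this formula numerically.
Their simulations show that fronts approach this speed after a transient.
Th\o gersen {\em et al.} \cite{thogersen} added viscous friction, gave an
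empirical formula for the speed, and found numerically that slow, arresting
and intermittent fronts also occur. For other friction laws, lattice waves
were studied in Ref.~\cite{morales}. We are not aware of a proof of the
formula of Ref.~\cite{amundsen}, of the approach to the steady speed, or of
the adiabatic law of Ref.~\cite{muratov}.

Here we prove the formula and extend it to finite spacing and damping. We
then prove that the steady speed attracts fast fronts, and that the law of
front motion holds for the first event in a chain loaded from rest. The
steady problem is treated by Wiener-Hopf factorization, a standard tool in
lattice dynamics \cite{slepyan}, which we use in the form due to Spitzer
and Baxter \cite{spitzer,baxter}. The main new ingredient is a substitute
for the maximum principle. The response of the chain to an impulse
oscillates, but its part that travels from one point of a fast front to a
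later one turns out to be nonnegative, however irregular the front is.

Section II defines the model and an auxiliary linear problem. Traveling
waves are the subject of Sec.~III, and their selection is the subject of
Sec.~IV. The continuum limit is obtained in Sec.~V, and Sec.~VI discusses
the scope of the results. The longer proofs are given in the appendices.

\section{Model}

We use the dimensionless model of Ref.~\cite{muratov}. Block $n$ is located
at $x=\eps n$, where $\eps^2$ is the ratio of the stiffnesses of the loader
and coupling springs. The viscous friction coefficient is $\gamma$, and the
loading rate is $v$. The stress variable $u_n$ is scaled so that the levels
of kinetic and static friction are $0$ and $1$. Our time $t$ is measured in
lattice units, so the macroscopic time is $\eps t$ and the speed of sound
is 1.

Define the slip $w_n$ by $u_n=u_n(0)+\eps vt-\eps^2w_n$. The force on block
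$n$ in excess of kinetic friction is
\begin{equation}\label{Q}
Q_n=\sigma_n(t)+w_{n+1}+w_{n-1}-(2+\eps^2)w_n ,
\end{equation}
where the prestress is
\begin{equation}\label{prestress}
\sigma_n(t)=u_n(0)-\eps^{-2}[u_{n+1}(0)+u_{n-1}(0)-2u_n(0)]+\eps vt .
\end{equation}
In a uniform state $\sigma$ is the quantity $u_+$ of Ref.~\cite{muratov}. A
block at rest slips when $Q_n$ reaches 1. It then obeys
\begin{equation}\label{slide}
\ddot w_n+2\beta\dot w_n=Q_n,\qquad \beta=\gamma\eps,
\end{equation}
and it sticks when $\dot w_n$ returns to zero. Thus $w_n$ is nonnegative
and nondecreasing. Unless $\gamma$ is mentioned, $\eps\ge0$ and $\beta\ge0$
may be taken as independent parameters. The case $\eps=0$ gives the sliding
equation of Ref.~\cite{thogersen}. With
\[
(\cL\phi)_n=\ddot\phi_n+2\beta\dot\phi_n+(2+\eps^2)\phi_n
-\phi_{n+1}-\phi_{n-1},
\]
we have $(\cL w)_n=\sigma_n$ for a sliding block and
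$(\cL w)_n=\sigma_n-Q_n$ for a block at rest.

Let $t_n$ be the time of the first slip of block $n$. We call
$\tau_n=t_n-t_{n-1}$ a {\em gap}; it is the inverse of the local front
speed. A number $\theta<1$ will bound the gaps. The constants $C$ and
$\rho<1$ may change from line to line, and unless otherwise stated they
depend only on $\theta$ and on upper bounds for $\eps$ and $\beta$.

We will often use the following form of the finite speed of propagation
(Appendix A). Let $\phi_m(t)$ be $C^1$ and piecewise $C^2$, have finite
energy, and vanish at early times. Suppose that
$\dot\phi_m(\cL\phi)_m\le f_m|\dot\phi_m|$ with $f_m\ge0$. Then, for any
$\kappa>0$ and $\lambda=2\sinh(\kappa/2)$,
\begin{equation}\label{loc}
\max\bigl(|\dot\phi_n(t)|,\lambda|\phi_n(t)|\bigr)\le
\sum_m\int_{-\infty}^t e^{\lambda(t-s)-\kappa|n-m|}f_m(s)\,ds .
\end{equation}

It is useful to regard the slip times as given. For any nondecreasing
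sequence $t_n$, $n\in\mathbb Z$, we define the {\em linear problem} with
source $F_n$ by
\begin{equation}\label{linear}
\phi_n=0\quad(t\le t_n),\qquad (\cL\phi)_n=F_n\quad(t>t_n),
\end{equation}
with continuous velocities. Suppose that the gaps are at most $\theta$, and
take $\kappa$ so small that $\lambda\theta<\kappa$. By Eq.~(\ref{loc}), a
source bounded by 1 on block $m<n$ contributes at most $C\rho^{n-m}$ to
$\phi_{n-1}(t_n)$. Sources that grow polynomially in $t-t_m$ can therefore
be superposed. The result is the only solution of polynomial growth, as one
sees by truncating the chain far behind the front.

Two quantities describe the tip. The first is
$\Phi_n=1+\phi_{n-1}(t_n)$, computed with $F\equiv1$. It is the force on
block $n$ at its release, per unit prestress. The second is $H_{n,m}$,
$m<n$, the value of $\phi_{n-1}(t_n)$ produced by a unit impulse on block
$m$ at time $t_m$. Block $n-1$ has been moving only for the time $\tau_n$,
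so Eq.~(\ref{loc}) gives
\begin{equation}\label{bounds}
|\Phi_n|\le C,\qquad |H_{n,m}|\le C\tau_n\rho^{n-m}.
\end{equation}

To first order, delaying the release of a block deprives it of an impulse
equal to the delay times the force on it. This yields two analogs of
Hadamard's variational formula (Appendix A). The first holds for arbitrary
gaps:
\begin{equation}\label{varH}
\partial H_{n,m}/\partial t_j=-H_{n,j}H_{j,m},\qquad m<j<n .
\end{equation}
The second holds along any family $t_m+rx_m$ with gaps in $[0,\theta]$:
\begin{equation}\label{varPhi}
\frac{d\Phi_n}{dr}=\sum_{m<n}H_{n,m}\Phi_m\,(x_n-x_m).
\end{equation}

\section{Traveling waves}

Let $v=0$ and $\sigma_n=\sigma$, and consider a steady front $t_n=n\tau$
with speed $c=1/\tau>1$. Then $\Phi_n=\Phi(\tau)$ does not depend on $n$.
If no block sticks behind the front and the slip grows at most
polynomially, then $w$ solves Eq.~(\ref{linear}) with $F=\sigma$. The slip
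condition becomes
\begin{equation}\label{law}
\sigma\,\Phi(\tau)=1 .
\end{equation}
To compute $\Phi$ we introduce
\[
\omega^2(q)=4\sin^2\frac q2+\eps^2-\beta^2,\qquad
G_k(t)=\frac1{2\pi}\int_{-\pi}^{\pi}\cos[t\omega(q)]\cos kq\,dq ,
\]
and
\begin{equation}\label{taustar}
\tau_*=\sqrt{1+\mu^2/4}-\mu/2,\qquad \mu=\sqrt{\max(\eps^2-\beta^2,0)} .
\end{equation}
For $\eps=\beta$ one has $G_k(t)=J_{2k}(2t)$. Note that
$\tau_*=1-O(\eps)$, and that $\tau_*=1$ if $\beta\ge\eps$.

\begin{result}
For all $\eps,\beta\ge0$ and $0\le\tau<1$,
\begin{equation}\label{Phi}
\Phi(\tau)=\exp\left(2\sum_{k=1}^\infty\int_0^{k\tau}
e^{-\beta t}G_k(t)\,\frac{dt}{t}\right).
\end{equation}
This function is strictly increasing for $\tau<\tau_*$. For $\beta=0$ and
$\eps>0$, Eq.~(\ref{law}) gives
\begin{equation}\label{arcsin}
\frac1c=\frac{2\sigma}{\eps}\arcsin\frac{\eps\sqrt{1-\sigma^2}}{2\sigma}.
\end{equation}
Uniformly for $\tau\le\theta$,
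\begin{equation}\label{limit}
\Phi(\tau)=(1-\tau^2)^{-1/2}+O(\beta+\eps^2).
\end{equation}
\end{result}

Indeed, the factorization in Appendix B shows that for equal gaps
\begin{equation}\label{Hk}
H_{k,0}=\frac{2}{k\tau}\,e^{-\beta k\tau}G_k(k\tau),
\end{equation}
and that this is positive for $0<\tau\le\tau_*$. Equation (\ref{varPhi})
with $x_m=m$ reads $\Phi'=\Phi\sum_kkH_{k,0}$. Since $\Phi(0)=1$, we obtain
Eq.~(\ref{Phi}) and the monotonicity.

Next let $\beta=0$ and $\eps>0$. Since $\omega$ is even,
$G_k(k\tau)=(2\pi)^{-1}\int_{-\pi}^{\pi}\cos k[q-\tau\omega(q)]\,dq$. Since
$|\omega'|\le1$, the map $q\mapsto q-\tau\omega(q)$ is a diffeomorphism of
the circle. Changing variables and summing the Fourier series, we find
\[
1+2\sum_{k\ge1}G_k(k\tau)=\frac1{1-\tau\omega'(q_0)},\qquad
q_0=\tau\omega(q_0).
\]
Hence $\Phi'/\Phi=\omega'(q_0)/[1-\tau\omega'(q_0)]=d\ln\omega(q_0)/d\tau$,
so that $\Phi=\omega(q_0)/\eps$. We take $0\le q_0\le\pi$, which is
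automatic if $\tau\le\tau_*$ or $\eps\le2$; otherwise the arcsine in
Eq.~(\ref{arcsin}) is to be continued to the branch with value $q_0/2$.
Setting $\omega(q_0)=\eps/\sigma$ gives Eq.~(\ref{arcsin}).

Finally, for $\eps=\beta=0$ the solution with $F\equiv1$ is $W(t-n\tau)$.
Here $W(\xi)=0$ for $\xi\le0$, and
\begin{equation}\label{W}
W''(\xi)=1+W(\xi+\tau)+W(\xi-\tau)-2W(\xi)
=1+\int_{-\tau}^{\tau}(\tau-|s|)W''(\xi-s)\,ds
\end{equation}
for $\xi>0$. The kernel is positive with mass $\tau^2$, so iteration
produces a solution with
\begin{equation}\label{Wbound}
1\le W''\le(1-\tau^2)^{-1},\qquad \xi>0 .
\end{equation}
For general $\eps$ and $\beta$ the same function solves
Eq.~(\ref{linear}) with $F=1+2\beta W'+\eps^2W$. By Eq.~(\ref{loc}), $\Phi$
differs from its value at $\eps=\beta=0$ by $O(\beta+\eps^2)$. That value
is found by letting $\eps\to0$ in the relation
$\Phi^2=1+4\eps^{-2}\sin^2(\eps\tau\Phi/2)$, which we have just derived for
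$\beta=0$. This proves Eq.~(\ref{limit}), and with it the formula
$c=1/\sqrt{1-\sigma^2}$ of Ref.~\cite{amundsen}.

A solution of the linear problem solves the friction problem only while its
velocities stay positive. Waves that satisfy all the conditions of the
model, including sticking, are constructed in Appendix C.

\begin{result}
Fix $\gamma\ge0$ and $c>1$ with $\bar\sigma=\sqrt{1-c^{-2}}\ne\gamma$. For
all sufficiently small $\eps>0$ there is a uniform prestress $\sigma$ in
which the chain has an exact traveling wave of speed $c$.

If $\bar\sigma<\gamma$, the blocks never stick and $\sigma=1/\Phi(1/c)$.

If $\bar\sigma>\gamma$, each block slides exactly once, and
$\sigma=1/\Phi(1/c)+O(e^{-b/\eps})$ for some $b>0$. As $\eps\to0$, the
macroscopic duration of the slide and the drop of $u$ tend to
\begin{equation}\label{pulse}
\frac{\pi\bar\sigma^2}{\sqrt{\bar\sigma^2-\gamma^2}}
\qquad\mbox{and}\qquad
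\bar\sigma\left[1+\exp\left(-\frac{\pi\gamma}
{\sqrt{\bar\sigma^2-\gamma^2}}\right)\right].
\end{equation}
\end{result}

Both types of continuum waves found in Ref.~\cite{muratov} are thus limits
of lattice waves, and the stress that separates them is $u_c=\gamma$.

\section{Selection of the speed}

We now allow the gaps to be unequal. The key property is that
\begin{equation}\label{pos}
H_{n,m}\ge0\qquad\mbox{whenever}\qquad
0\le\tau_j\le\tau_*\quad\mbox{for } m<j\le n .
\end{equation}

We prove it by induction on $k=n-m$, taking $m=0$ and $t_0=0$. Keep $t_k$
fixed and move the intermediate times linearly to their latest possible
values, $\min(j\tau_*,t_k)$. The gaps remain in $[0,\tau_*]$. By
Eq.~(\ref{varH}) and the induction hypothesis, $H_{k,0}$ does not increase.
It is therefore enough to examine the final configuration. If
$t_k\le(k-1)\tau_*$, its last gap is zero and $H_{k,0}=0$. Otherwise
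$H_{k,0}$ is the displacement of block $k-1$ in the {\em steady} front
$t_j=j\tau_*$, at a time between $(k-1)\tau_*$ and $k\tau_*$. This
displacement is nonnegative by Appendix B. For $k=1$ there are no times to
move, so the same argument starts the induction. This proves
Eq.~(\ref{pos}).

From now on let $\theta\le\tau_*$. Apply Eq.~(\ref{varPhi}) to the family
$rt_m$, $0\le r\le1$. It is a bounded linear system in $\ell^\infty$ with
nonnegative coefficients, and $\Phi_n=1$ at $r=0$. Hence
\begin{equation}\label{Phione}
\Phi_n\ge1 .
\end{equation}
It follows that $\partial\Phi_n/\partial t_m=-H_{n,m}\Phi_m\le0$: a delay
of any earlier slip can only lower the force at the tip. Through the slip
condition, the deviation of each slip time from that of the steady wave is
then a weighted {\em average} of the earlier deviations. Repeated averaging
erases the history of the front, which leads to the following statement
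(Appendix D).

\begin{result}
Let $0<\tau\le\theta$ and $\sigma=1/\Phi(\tau)$. Suppose that a solution of
the model has the following properties at a time $t$.

(a) Blocks $0,\dots,K-1$ first slipped at times
$t_0\le\dots\le t_{K-1}\le t$, and block $K$ has not yet moved. The gaps
between these times, including $t-t_{K-1}$, are at most $\theta$.

(b) None of the blocks $0,\dots,K-1$ has stuck before $t$.

(c) One has $w_{-1}(t),w_0(t)\le B$, where $B\ge1$. Also
$|\sigma_m(s)-\sigma|\le\eta(1+K-m)$ for $0\le m\le K$ and
$\min(t_m,t)\le s\le t$.

Then
\begin{equation}\label{select}
t-t_{K-1}\le\tau+\delta,\qquad \delta=\frac{C}{\tau}\,(\eta+B\rho^K).
\end{equation}
If block $K$ slips at time $t$ and block $K+1$ has not yet moved, then
$|\tau_K-\tau|\le\delta$.
\end{result}

The earlier gaps need not be close to $\tau$, and the rest of the chain
enters only through $B$. Consider, for example, a uniform prestress
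$\sigma$ and a front on $n\ge0$ with gaps at most $\theta$. Let it be
driven from the left in any way for which $w_{-1}$ and $w_0$ grow at most
polynomially in time. If its blocks keep sliding, then $\tau_n\to\tau$
exponentially, so $t_n-n\tau$ has a limit. If the front is instead a pulse
whose width is of order $\eps^{-1}$ blocks and whose slip is of order
$\eps^{-2}$, its speed obeys Eq.~(\ref{law}) up to an error exponentially
small in $1/\eps$.

\section{Free boundary problem}

For a chain loaded from rest, conditions (a) and (b) do not have to be
assumed. Consider a ring of $N$ blocks with $\eps=\ell/N$. Let $S(x)$ be an
$\ell$-periodic Lipschitz function with $0<S<1$, and let the blocks be at
rest at $t=0$ with
\begin{equation}\label{initial}
\sigma_n(0)=S(\eps n)+O(\eps).
\end{equation}
For a smooth initial profile $u_0(x)$ one has $S=u_0-u_0''$.

For $v>0$, define $T(x)$ as the largest periodic Lipschitz function such
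that
\begin{equation}\label{sub}
T'^2+[\max(S+vT,0)]^2\le1
\end{equation}
almost everywhere. The functions with this property are 1-Lipschitz and
bounded above. They include zero, and their class is closed under maxima
and uniform limits. So $T$ exists and is nonnegative. This is Perron's
construction \cite{ishii} of the viscosity solution of
\begin{equation}\label{eikonal}
T'^2+(S+vT)^2=1 .
\end{equation}
Our main result, proved in Appendix E, identifies $T$ with the macroscopic
time of first slip.

\begin{result}
For any $\gamma\ge0$, $v>0$ and $S$ as above, and all sufficiently small
$\eps$,
\begin{equation}\label{main}
\max_n|\eps t_n-T(\eps n)|\le C\eps\ln\frac1\eps ,
\end{equation}
with $C$ independent of $\eps$.
\end{result}

Equation (\ref{eikonal}) says that each front moves with the speed
$1/\sqrt{1-\sigma^2}$, where $\sigma=S+vT$ is the prestress at its tip at
that instant. Fronts are created at the minima of $T$, where $\sigma=1$,
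and annihilate at its maxima. No additional rules for these events are
needed. For instance, substituting $S=S(0)-ax^2$ and $T=T(0)+x^2/b$ with
$S(0)+vT(0)=1$ gives $ab^2-vb-2=0$ at leading order, which is the
nucleation law of Ref.~\cite{muratov}.

In Ref.~\cite{muratov} the local law of motion is an approximation for
$v\ll1$ and for stress that varies slowly compared with the width of the
wave. By Result 4 it is exact in the continuum limit without these
restrictions, provided that $u$ is replaced by $u-u_{xx}$. It does not
depend on $\gamma$, nor on whether the blocks behind the front stick,
creep, or slip again.

\section{Conclusion}

The speed of a supersonic slip front is set within a few lattice spacings
of its tip, and Eq.~(\ref{Phi}) gives it exactly. At $\eps=0$ this formula
replaces, for supersonic fronts without sticking, the empirical relation of
Ref.~\cite{thogersen}. Selection of this speed is due to the positivity
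(\ref{pos}), which plays the role of the maximum principle. It does not
rely on dissipation, since it also holds for $\beta=0$. The same mechanism
removes the memory of the front in the continuum limit and leaves the
first-order equation (\ref{eikonal}).

Several questions remain outside these results. Result 3 concerns fronts
whose gaps are below $\tau_*$, so it says nothing about the subsonic and
intermittent fronts of Ref.~\cite{thogersen}. It controls the tip of a
pulse, but not its healing end. For the same reason Result 4 describes only
the first slip of each block. To justify the long-time dynamics proposed in
Ref.~\cite{muratov}, one would also have to show that the prestress left
behind by an event is regular on the lattice scale.

\appendix

\section{}

To prove Eq.~(\ref{loc}), put $g_m=e^{-2\kappa|m-n|}$,
$\hat g_m=\sqrt{g_mg_{m+1}}$, $D_m=\phi_{m+1}-\phi_m$, and
\[
\cE=\sum_m\left[g_m(\dot\phi_m^2+\eps^2\phi_m^2)+\hat g_mD_m^2\right].
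\]
Summation by parts gives
\[
\dot\cE=2\sum_mg_m\dot\phi_m[(\cL\phi)_m-2\beta\dot\phi_m]
+2\sum_mD_m[(g_m-\hat g_m)\dot\phi_m+(\hat g_m-g_{m+1})\dot\phi_{m+1}].
\]
The first term is at most $2\sqrt{\cE}\sum_m\sqrt{g_m}f_m$. The second is at
most $2\lambda\cE$, because $|g_j-\hat g_m|=\lambda\sqrt{g_j\hat g_m}$ for
$j=m,m+1$. Gronwall's inequality for $\sqrt{\cE}$ bounds $|\dot\phi_n|$, and
one more integration bounds $|\phi_n|$. A unit impulse on block $m$ raises
$\sqrt{\cE}$ by at most $\sqrt{g_m}$, so it counts as a delta function in
$f_m$.

We turn to the variational formulas. Between releases the linear problem is
a system with a constant bounded operator. The contribution to
$\phi_{n-1}(t_n)$ of an impulse, or of a constant source, on one block $m$
is therefore an analytic function of $\tau_{m+1},\dots,\tau_n$. So it is
enough to differentiate at distinct release times.

Let block $j<n$ be released with the acceleration
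$a_j=F_j+\phi_{j-1}(t_j)$. After a short time $h$ its velocity is
$a_jh+O(h^2)$, and its displacement is $O(h^2)$. Postponing $t_j$ by $h$
thus changes the state at time $t_j+h$ by the impulse $-a_jh$ on block $j$,
up to $O(h^2)$. Hence
$\partial\phi_{n-1}(t_n)/\partial t_j=-H_{n,j}a_j$.

For the impulse response $a_j=H_{j,m}$, which gives Eq.~(\ref{varH}). For a
unit source on block $m\le j$ one has $|a_j|\le C\rho^{j-m}$, and the sum of
these $a_j$ over $m$ is $\Phi_j$. By invariance under time shifts we may
keep $t_n$ fixed and move $t_j$ at the rate $x_j-x_n=O(n-j)$. By
Eq.~(\ref{bounds}) the differentiated series converges absolutely and
uniformly, and its sum is Eq.~(\ref{varPhi}).

\section{}

Let $t_k=k\tau$, and let $\phi_k=e^{-\beta t}\psi_k$ be the response to a
unit impulse on block 0 at $t=0$. We prove Eq.~(\ref{Hk}). We also prove
that for $\tau\le\tau_*$ its right-hand side is positive and
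$\psi_k(t)\ge0$ for $k\ge0$, $0<t-k\tau\le\tau$.

{\em Factorization.} Released blocks obey
$\ddot\psi_k=\psi_{k+1}+\psi_{k-1}-M\psi_k$, where $M=2+\eps^2-\beta^2$.
Consider functions on $\mathbb Z\times[0,\infty)$ with convolution in both
variables and the norm $\sum_k\int e^{-pt}|f_k(t)|\,dt$. With the unit mass
$\delta$ at the origin adjoined, they form a commutative Banach algebra.
Let $f^+$ and $f^-$ be the restrictions of $f$ to $t>k\tau$ and $t<k\tau$.
Functions supported in either of these regions form a subalgebra.

The acceleration $A=\ddot\psi$, which includes the impulse, satisfies
\begin{equation}\label{WH}
A=\delta+(\Lambda*A)^+ ,
\end{equation}
where $\Lambda_{\pm1}=t$, $\Lambda_0=-Mt$, and the other components vanish.
For large $p$ the norm of $A$ is finite, and
$\|\Lambda\|=(2+|M|)/p^2<1$. So Eq.~(\ref{WH}) determines $A$ uniquely.

Put $R=-\ln(\delta-\Lambda)=\sum_{j\ge1}\Lambda^{*j}/j$. Then
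$(\delta-\Lambda)*\exp R^+=\exp(-R^-)$, and the right-hand side vanishes for
$t>k\tau$. Therefore $A=\exp R^+$; this is the Spitzer-Baxter identity
\cite{spitzer,baxter}. The Fourier transform of $\Lambda^{*j}$ in $k$ is
$(-\omega^2)^jt^{2j-1}/(2j-1)!$. Summing over $j$, we get
\begin{equation}\label{R}
R_k(t)=\frac2t\,[G_k(t)-\delta_{k0}].
\end{equation}

Now restrict attention to the strip $0<t-k\tau\le\tau$. The variable
$t-k\tau$ is additive under convolution. Hence only the values of $R$ in
the strip contribute there, and these have $k\ge0$. The convolution powers
of order two and higher vanish at the edge $t=k\tau$. For $k\ge1$ this
gives $\psi_{k-1}(k\tau)=A_k(k\tau+0)=R_k(k\tau)$, which is
Eq.~(\ref{Hk}). Separating the factor with $k=0$ in the exponential and
integrating twice in time, we also obtain
\begin{equation}\label{product}
\psi=\psi_0*\exp\tilde R\quad\mbox{in the strip}.
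\end{equation}
Here $\tilde R$ is the part of $R^+$ with $k\ge1$, and $\psi_0$ is regarded
as supported on $k=0$.

{\em Positivity.} Until block 1 is released, $\psi_0$ is the response of a
half-infinite chain with a fixed end:
\begin{equation}\label{psizero}
\psi_0(t)=\frac2\pi\int_0^\pi\frac{\sin t\omega}{\omega}\sin^2q\,dq
\ \ge\ \frac{\sin2}{2}\,t,\qquad t\le\tau\le\tau_* .
\end{equation}
The inequality holds because $\omega$ is either imaginary or satisfies
$\tau_*\omega\le\tau_*\sqrt{4+\mu^2}\le2$. By Eqs.~(\ref{R}) and
(\ref{product}), it remains to show that
\begin{equation}\label{Gpos}
G_k(t)>0\qquad\mbox{for}\quad k\ge1,\quad 0<t\le(k+1)\tau_* .
\end{equation}

We first check that $\sqrt y\,J_k(y)$ is positive and has a positive
derivative for $0<y\le k+1$. The ratios $r_j=yJ_{j+1}(y)/J_j(y)$ satisfy
$r_j=y^2/(2j+2-r_{j+1})$, and they tend to zero through positive values as
$j\to\infty$. Since $(k+1)^2/(k+4)\le k$, downward induction gives
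$0<r_j\le k$ for $j\ge k+1$. Hence $0<r_k\le(k+1)^2/(k+2)<k+\frac12$. In
particular, $J_k$ has no zero in this interval. The logarithmic derivative
of $\sqrt y\,J_k$ is $(k+\frac12-r_k)/y>0$, as claimed.

We use two classical formulas \cite{watson}, Sonine's integral and
Neumann's addition theorem:
\begin{gather}
\frac{\sin(t\sqrt{y^2+z^2})}{\sqrt{y^2+z^2}}
=\int_0^tJ_0\bigl(y\sqrt{t^2-s^2}\bigr)\cos sz\,ds,\label{sonine}\\
J_0\bigl(s\sqrt{a^2+b^2-2ab\cos q}\bigr)
=\sum_kJ_k(as)J_k(bs)e^{ikq}.\label{neumann}
\end{gather}
If $\beta\le\eps$, then $\omega^2=a^2+b^2-2ab\cos q$ with $a=1/\tau_*$ and
$b=\tau_*$. Put $y=\omega$, $z=0$ and $s=t\cos\alpha$ in
Eq.~(\ref{sonine}), take the $k$th Fourier coefficient, and differentiate
in $t$. This gives
\[
G_k(t)=\int_0^{\pi/2}Y'(t\sin\alpha)\sin\alpha\,d\alpha,\qquad
Y(s)=\sqrt{as}\,J_k(as)\,\sqrt{bs}\,J_k(bs).
\]
Since $b\le a$, we have $Y'(s)>0$ for $0<as\le k+1$, and Eq.~(\ref{Gpos})
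follows.

If $\beta>\eps$, put $y=i\nu$ with $\nu^2=\beta^2-\eps^2$, and
$z=2\sin(q/2)$. Then
\[
G_k(t)=J_{2k}(2t)+\int_0^t
\partial_tI_0\bigl(\nu\sqrt{t^2-s^2}\bigr)J_{2k}(2s)\,ds .
\]
The kernel is positive, and $J_{2k}(2s)>0$ for $0<s\le k+1$ by the case
$\beta=\eps$. This completes the proof of Eq.~(\ref{Gpos}).

\section{}

Here we prove Result 2. Put $\tau=1/c$ and $h=\eps\tau$, and look for
$w_n=\eps^{-2}y(s)$, where $s=\eps(t-n\tau)$ and $y=0$ for $s\le0$. During
sliding,
\begin{equation}\label{profile}
y''+2\gamma y'+y-\eps^{-2}[y(s+h)+y(s-h)-2y(s)]=\sigma .
\end{equation}
The velocity $V=y'$ must satisfy $P(d/ds)V=0$ there, with
\[
P(p)=p^2+2\gamma p+1-\eps^{-2}(e^{hp}+e^{-hp}-2).
\]
As $\eps\to0$, $P$ tends locally uniformly to
$\bar\sigma^2p^2+2\gamma p+1$. So $P$ has simple zeros $p_1,p_2$ near those
of this quadratic. They are real and negative if $\bar\sigma<\gamma$, and
complex conjugate if $\bar\sigma>\gamma$.

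Put $E(s)=(e^{p_1s}-e^{p_2s})/(p_1-p_2)$. The second divided difference of
$e^{hp}$ at $p_1,p_2,p$ is $\int_0^he^{ps}E(h-s)\,ds$. Using this also with
$-h$ in place of $h$, we find
\[
P(p)=(p-p_1)(p-p_2)\left[1-\int_{-h}^h\chi(s)e^{-ps}ds\right],\qquad
\chi(s)=\eps^{-2}|E(s-h\,{\rm sgn}\,s)| ,
\]
for small $\eps$. The kernel $\chi$ is nonnegative, and its mass tends to
$\tau^2<1$. For a measure $A$ on $[0,\infty)$ put
\begin{equation}\label{V}
V(s)=\int_{s'<s}E(s-s')\,dA(s').
\end{equation}
Then $P(d/ds)V=A-\chi*A$.

If the zeros are real, iteration of
$A=\delta_0+1_{(0,\infty)}\,(\chi*A)$ gives a finite positive measure.
Equation (\ref{V}) then defines a solution with $V>0$ for all $s>0$.

If the zeros are complex, let $\Omega={\rm Im}\,p_1>0$. For $D$ near
$\pi/\Omega$, solve $A_j=\delta_j+1_{(0,D)}\,(\chi*A_j)$, $j=0,D$, by
iteration. The $i$th term of the series lies within the distance $ih$ of
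the point $j$, and its mass decays geometrically in $i$. So $A_j$ is
positive, its mass $m_j$ lies in $[1,C]$, and its first absolute moment
about $j$ is $O(\eps)$. Consequently
\[
Z(D)=-\frac{\int e^{-p_1s}dA_0}{\int e^{-p_1s}dA_D}
=-\frac{m_0}{m_D}\,e^{p_1D}[1+O(\eps)].
\]
This is a continuous function of $D$, so it is real and positive at some
$D=\pi/\Omega+O(\eps)$. Take $A=A_0+ZA_D$. Then $\int E(s-s')\,dA(s')=0$
for all $s$, and hence also $V(s)=-\int_{s'>s}E(s-s')\,dA(s')$. This
representation shows that $V=0$ for $s\ge D$ and that $V>0$ for
$D-\pi/\Omega<s<D$. Equation (\ref{V}) shows that $V>0$ for
$0<s<\pi/\Omega$. Thus $V>0$ on all of $(0,D)$.

In both cases $y=\int_0^sV$ satisfies Eq.~(\ref{profile}) on the sliding
interval with some constant $\sigma$. Since $V'(+0)=1$, this constant is
$\sigma=1-\eps^{-2}y(h)<1$. Ahead of the front the force is
$\sigma+\eps^{-2}y(s+h)$, and it first reaches 1 at $s=0$. After a block
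sticks, neither neighbor has slipped farther than it has, so
$Q_n<\sigma<1$. All the conditions of the model are satisfied.

In the first case Eq.~(\ref{law}) applies. In the second, $w$ solves
Eq.~(\ref{linear}) with an additional source $-Q_m=O(\eps^{-2})$ on blocks
at least $D/h$ behind the tip. Hence
$\sigma\Phi(\tau)=1+O(\eps^{-2}\rho^{D/h})$, and $\sigma\to\bar\sigma$ by
Eq.~(\ref{limit}). Since $V$ and $V'$ are uniformly bounded, we may pass to
the limit in Eq.~(\ref{profile}) in the sense of distributions. So $y$
converges in $C^1$ on the sliding interval to the solution of
$\bar\sigma^2y''+2\gamma y'+y=\bar\sigma$ with $y(0)=y'(0)=0$. This gives
Eq.~(\ref{pulse}).

\section{}

Here we prove Result 3. In this appendix we set $t_K=t$, and we extend
$t_0,\dots,t_K$ in both directions by gaps equal to $\tau$. The quantities
$\Phi_n$ refer to this sequence. Put $x_n=t_n-t_0-n\tau$. For $n\le0$ we
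have $x_n=0$ and $\Phi_n=\Phi(\tau)$.

{\em The averaging relation.} Replace $w_m$ by zero for $m<0$. By (b), up
to time $t$ the resulting function solves Eq.~(\ref{linear}) for $m\le K$.
Its source is $\sigma_m$ for $m\ge0$ and zero for $m<0$, with the additional
terms $w_{-1}$ on block 0 and $-w_0$ on block $-1$. Comparing with the
constant source $\sigma$ by means of Eq.~(\ref{loc}) and (c), we get
\begin{equation}\label{force}
|\sigma_n(t_n)+w_{n-1}(t_n)-\sigma\Phi_n|\le Cb_n,\qquad
b_n=\eta(1+K-n)+B\rho^n,
\end{equation}
for $1\le n\le K$. For $n<K$ the sum $\sigma_n(t_n)+w_{n-1}(t_n)$ equals 1.
For $n=K$ it is at most 1, with equality if block $K$ slips while
$w_{K+1}=0$.

Next, integrate Eq.~(\ref{varPhi}) along $t_0+m\tau+rx_m$, $0\le r\le1$:
\[
\Phi_n-\Phi(\tau)=\sum_{m<n}h_{n,m}(x_n-x_m),\qquad
h_{n,m}=\int_0^1H_{n,m}\Phi_m\,dr .
\]
Equations (\ref{bounds}), (\ref{pos}), (\ref{Phione}) and (\ref{psizero})
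give
\[
0\le h_{n,m}\le C(\tau+\tau_n)\rho^{n-m},\qquad
h_{n,n-1}\ge(\tau+\tau_n)/C .
\]
Dividing by $\sum_mh_{n,m}$, we obtain
\begin{equation}\label{average}
x_n=\sum_{m<n}p_{n,m}x_m+e_n .
\end{equation}
The weights are nonnegative and sum to 1. They satisfy
$p_{n,m}\le C\rho^{n-m}$ and $p_{n,n-1}\ge p_0>0$, with constants that do
not depend on $\tau$. We have $e_n=0$ for $n\le0$. Since
$1/\sigma=\Phi(\tau)\le C$, Eq.~(\ref{force}) gives $|e_n|\le Cb_n/\tau$
for $0<n<K$. It also gives $e_K\le Cb_K/\tau$, and $|e_K|\le Cb_K/\tau$ in
the case of equality.

{\em Loss of memory.} We use a coupling argument \cite{lindvall}. By
Eq.~(\ref{average}), $x_n$ is the mean sum of the $e_m$ over the sites
visited by a random walk that starts at $n$ and has the transition
probabilities $p_{n,m}$. Start two walks at $K$ and $K-1$. Always move the
one on the right, and let them merge when they meet, say at the site $K-Z$.
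No site to the right of $K-Z$ is visited by both. Therefore
\begin{equation}\label{coupling}
|x_K-x_{K-1}-e_K|\le\sum_{k\ge1}{\rm Prob}(Z>k)\,|e_{K-k}| .
\end{equation}

Suppose that the moving walk is $j$ sites to the right of the other. It
avoids jumping past the other in its next step with a probability of at
least $P_j=\max(p_0,1-C\rho^j)$. By induction on $j$, it lands exactly on
the other with a probability of at least
$P_1\cdots P_j\ge P_\infty=\prod_{i\ge1}P_i>0$. Let $X\ge0$ be the number
of sites by which it overshoots. Then ${\rm Prob}(X=0)\ge P_\infty$, and
${\rm Prob}(X=i)\le\sum_{j\ge1}C\rho^{i+j}\le C\rho^i$ for $i\ge1$. Hence
there is $\rho_1<1$ such that, for all positions of the two walks,
\[
\sum_{i\ge1}\rho_1^{-i}\,{\rm Prob}(X=i)\le1-P_\infty/2 .
\]
Now $Z-1$ is the sum of the successive overshoots up to the first one that
is zero. So the mean of $\rho_1^{1-Z}$ is at most $2/P_\infty$, and
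${\rm Prob}(Z>k)\le C\rho_1^k$.

Since $x_K-x_{K-1}=t-t_{K-1}-\tau$, Eq.~(\ref{coupling}) and the bounds on
$e_n$ give both assertions of Result 3, with a larger $\rho<1$.

\section{}

Here we prove Result 4. Constants may now depend on $S$, $\ell$, $v$,
$\gamma$ and the constant in Eq.~(\ref{initial}), and $\eps$ is assumed
small. Fix $\theta$ with $1-(\min S)^2<\theta^2<1$; then $\theta\le\tau_*$.
Each statement about fronts moving to the right has a mirror image, which
we also use.

{\em Step 1: elementary bounds.} During any slide, $V=\dot w_n$ satisfies
\[
\ddot V+2\beta\dot V+(2+\eps^2)V=\dot\sigma_n+\dot w_{n-1}+\dot w_{n+1}\ge0,
\]
with $V=0$ and $\dot V=1$ at the start. For small $\eps$, the fundamental
solution of this oscillator is at least $\xi/10$ for $0\le\xi\le2$, where
$\xi$ is the elapsed time. So $V\ge\xi/10$ in this range, and every slide
lasts longer than 2. In particular, events do not accumulate, and the
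motion of the ring is uniquely defined. Since $Q_n\le1$ for a block at
rest, we also get
\begin{equation}\label{small}
(t-t_{n-1})^2\le20[1-\sigma_n(t)]\qquad\mbox{if}\quad
t_{n-1}\le t\le t_n,\quad\sigma_n(t)>4/5 .
\end{equation}

All blocks have slipped by the time $1/(\eps v)$, and $\sigma_n\le2$ until
then. In both states of a block, $\dot w_n(\cL w)_n=\sigma_n\dot w_n$.
Hence the square root of the unweighted energy of the ring grows at a rate
of at most $C\sqrt N$. It follows that $w_n\le B=C\eps^{-5/2}$ throughout
this period.

Choose $C_1\ge1$ such that $|\sigma_n-\sigma_m|\le C_1\eps|n-m|$. If
$\sigma_m(t_m)<1$, some neighbor of block $m$ has slipped strictly earlier.
Applying this to $m=n-1,n-2,\dots$ in turn, we find that
\begin{equation}\label{order}
t_{n-1}<t\le t_n,\quad 1-\sigma_n(t)>C_1\eps J
\quad\Longrightarrow\quad t_{n-J-1}<\dots<t_{n-1}.
\end{equation}

{\em Step 2: the local speed.} Let $K=\lceil C_2\ln\eps^{-1}\rceil$, with
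$C_2$ so large that $B\rho^K\le\eps$ in Result 3. We will show that neither
of the following events ever occurs.

(I) At time $t=t_m+\theta$, a neighbor of block $m$ has not yet moved.

(II) A block sticks at a time $t$ when some block within the distance $K$
has not yet moved.

Let $t^\circ$ be the first time at which one of them occurs, with
$t^\circ=\infty$ if there is none. For $t\le t^\circ$ we claim that
\begin{align}
(t-t_{n-1})^2&\le1-\sigma_n^2(t)+C\eps K &&\mbox{if }
t_{n-1}\le t\le t_n,\label{upper}\\
\tau_n^2&\ge1-\sigma_n^2(t)-C\eps K &&\mbox{if }
t_{n-1}<t=t_n\le t_{n+1}.\label{lower}
\end{align}
We may assume that $t>t_{n-1}$. Put $\sigma=\sigma_n(t)$. If
$1-\sigma\le C_1\eps K$, then Eq.~(\ref{upper}) follows from
Eq.~(\ref{small}), and Eq.~(\ref{lower}) is trivial.

Otherwise, Eq.~(\ref{order}) and the definition of $t^\circ$ show that the
blocks $n-K,\dots,n$ satisfy conditions (a) and (b) of Result 3. Condition
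(c) holds with $\eta=C\eps$. By Eq.~(\ref{limit}), the equation
$\sigma\Phi(\tau)=1$ has a root in $(0,\theta)$, and
$\tau^2=1-\sigma^2+O(\eps)\ge\eps$. Result 3 thus applies with
$\delta\le C\eps/\tau$, and squaring gives both inequalities.

By the choice of $\theta$, Eq.~(\ref{upper}) excludes event (I) at
$t^\circ$.

{\em Step 3: no sticking near the tip.} Suppose that event (II) occurs at
$t=t^\circ$, and let $m$ be the block that sticks. Let $n$ be the nearest
block that has not yet moved, say $n=m+j$ with $1\le j\le K$. Put
$\sigma=\sigma_n(t)$ and, in this step, $\tau=\sqrt{1-\sigma^2}$.

The blocks $m,\dots,n-1$ slipped during the last $\theta K$ units of time,
so their prestresses at slip were $\sigma+O(\eps K)$. Summing
Eq.~(\ref{upper}) over those bonds between $m$ and $n$ on which the slip
time increases, we get $2<t-t_m\le K\sqrt{\tau^2+C\eps K}$. Hence
$\tau\ge1/K$. By Eq.~(\ref{order}), the blocks $n-K^2-2,\dots,n-1$ then
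slipped in order. Equations (\ref{upper}) and (\ref{lower}) now give
\begin{equation}\label{gaps}
\tau_i=\tau+O(\eps K^3)\quad(n-K^2\le i<n),\qquad
t-t_{n-1}\le\tau+C\eps K^3 .
\end{equation}

Let $W$ be the solution of Eq.~(\ref{W}) with this $\tau$. For $s\le t$ put
\[
d_i(s)=w_i(s)-\sigma W(s-t_i),\qquad n-K^2\le i<n,
\]
and $d_i=0$ for all other $i$. By Eqs.~(\ref{W}), (\ref{Wbound}) and
(\ref{gaps}), $(\cL d)_i=O(\eps K^5)$ on a sliding block, and
$(\cL d)_i=-Q_i+O(\eps K^5)$ on a block that has stuck. On the last block,
$i=n-K^2$, there is an additional term $O(B)$.

On a stuck block we have $\dot d_i=-\sigma W'\le0$ and $Q_i\le1$, so
$-Q_i\dot d_i\le|\dot d_i|$. Thus Eq.~(\ref{loc}) applies to $d$. The
function $f_i$ vanishes for $s<t_i$, and for $s>t_i$ it is the sum of three
terms: $C\eps K^5$ on every block, $CB$ on the last block, and 1 on the
stuck blocks.

Choose $\kappa$, independent of $\eps$, so small that
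$\rho_2=e^{\lambda\theta-\kappa}<1$ and $e^{\lambda K}\le\eps^{-1/2}$.
Since $t-t_i\le K+\theta|m-i|$, the first two terms contribute to
$|\dot d_m(t)|$ at most
\[
C\eps^{-1/2}\bigl(\eps K^5+B\rho_2^{K^2-K}\bigr)\le\eps^{1/3}.
\]
By the definition of $t^\circ$, a block that stuck before $t$ has an index
$i=n-K-l$ with $l\ge1$, and it stuck after $t_{n-l}$. Since
$t-t_{n-l}\le l\min(\theta,2\tau)$, the third term contributes at most
\[
\sum_{l\ge1}2l\tau\,e^{\lambda\theta l-\kappa(K+l-j)}
\le C\tau e^{-\kappa(K-j)} .
\]
On the other hand, $\dot w_m(t)=0$, and $W'(\xi)\ge\xi$. Therefore
\begin{equation}\label{contra}
\sigma\,(t-t_m)\le|\dot d_m(t)|\le\eps^{1/3}+C\tau e^{-\kappa(K-j)} .
\end{equation}
If $j\le K/2$, the right-hand side tends to zero with $\eps$, while
$t-t_m>2$. If $j>K/2$, then $t-t_m\ge K\tau/4$ by Eq.~(\ref{gaps}).
Dividing Eq.~(\ref{contra}) by $\tau\ge1/K$ then gives
$\sigma K/4\le K\eps^{1/3}+C$. Since $\sigma$ is bounded away from zero,
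both cases are impossible for small $\eps$. Hence $t^\circ=\infty$, and
Eqs.~(\ref{upper}) and (\ref{lower}) hold without restriction.

{\em Step 4: comparison with $T$.} Let $T_\eps$ be the piecewise linear
function with $T_\eps(\eps n)=\eps t_n$. Equation (\ref{upper}) gives
$T_\eps'^2+(S+vT_\eps)^2\le1+C\eps K$. Since $S+vT_\eps\ge\min S>0$, the
function $T_\eps-C'\eps K$ satisfies Eq.~(\ref{sub}) if $C'$ is large
enough. By the maximality of $T$,
\[
T_\eps\le T+C'\eps K .
\]

For the opposite inequality, call block $n$ {\em regular} if
$t_n\le\max(t_{n-1},t_{n+1})$. The remaining blocks are the sites of
collisions, and their neighbors are regular. Let
$\Delta=T(\eps n)-\eps t_n$ attain its maximum over the regular blocks at
$n$, and suppose that $\Delta>0$. Put $\sigma=\sigma_n(t_n)$, so that
$S+vT=\sigma+v\Delta+O(\eps)$ within one spacing of $\eps n$.

If $\sigma=1$, then $S+vT\le1$ gives $\Delta\le C\eps$. Otherwise a
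neighbor, say $n-1$, slipped strictly earlier. This neighbor is regular,
and $t_n\le t_{n+1}$ because $n$ is regular. The choice of $n$ gives
$T(\eps n)-T(\eps n-\eps)\ge\eps\tau_n$. Together with Eqs.~(\ref{lower})
and (\ref{sub}), this yields
\[
1-\sigma^2-C\eps K\le\tau_n^2\le1-(\sigma+v\Delta)^2+C\eps .
\]
Hence $\Delta\le C\eps K$. Both $T$ and $T_\eps$ are 1-Lipschitz, so the
same bound, increased by $2\eps$, holds at the sites of collisions. This
proves Eq.~(\ref{main}).

\end{document}
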